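\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{A short proof of frequentist coverage for Empirical Bayesian neural networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Franssen and Szab\'o showed that a prior on the last layer of a trained neural network yields credible balls of optimal size, which cover the regression function after a logarithmic inflation. We give a short proof of this theorem for every Sobolev smoothness $\beta>0$. One pointwise bound on the posterior density gives both the upper and the lower bound on the credible radius, and a last layer with block diagonal Gram matrix controls the bias. No tests, general contraction theorems or splines are needed. The only results we quote are the matrix Chernoff inequality and the Bramble--Hilbert lemma.
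\end{abstract}

\section{Introduction}

Deep neural networks are now a standard tool for regression, and their accuracy as point estimators is fairly well understood. Networks with ReLU activation approximate smooth functions efficiently \cite{Yar,PV,LSYZ}, and least squares over sparse networks attains the minimax rate, up to logarithmic factors, on H\"older \cite{SH} and Besov \cite{Suz} classes.

Much less is known about uncertainty quantification. A posterior distribution supplies credible sets, but in nonparametric models these need not be confidence sets. For sieve priors their coverage was studied in \cite{RS}. For sparse Bayesian networks, coverage of linear and quadratic functionals was obtained in \cite{WR}. Franssen and Szab\'o \cite{FS} gave a guarantee for the whole regression function. Their Empirical Bayes Deep Neural Network (EBDNN) procedure trains a network on one part of the sample and runs a Bayesian linear regression on its last hidden layer with the other part. They show that the credible balls have radius of the minimax order and cover the truth after inflation by a multiple of $\log^3 n$. Recently Ohn \cite{Ohn} obtained adaptive confidence balls, for different priors and under an excessive-bias type restriction on the truth. We are not aware of another proof of the theorem of \cite{FS}.

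The argument in \cite{FS} has three parts. The radius is bounded from above by the theory of posterior contraction under misspecification \cite{GV}, which involves tests and local entropies. It is bounded from below by a separate general theorem, adapted from \cite{RS}, whose conditions are then checked for regression. The bias is handled by proving that tensor product B-splines form a stable basis, emulating them by networks as in \cite{Suz}, transferring the stability by a matrix perturbation argument, and invoking the risk bound of \cite{Suz}. This last part is carried out for smoothness $\beta>d/2$.

In this work we keep from \cite{FS} the decomposition of the error around the projection of the truth on the learned basis, and replace all three parts. The first two become a single estimate. In suitable coordinates the posterior density of the $k$ output weights is at most $e^{O(k)}$ times a Gaussian density, apart from a negligible tail. Such a density can neither spread far out nor put much mass on a small ball. The factor $e^{O(k)}$ is harmless, because in dimension $k$ it is absorbed by changing a radius by a constant factor. For the third part we take as basis functions monomials cut off to disjoint cubes. Their Gram matrix is block diagonal with blocks of bounded size, so near orthogonality is just the linear independence of finitely many monomials. This works for all $\beta>0$.

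The individual techniques have precedents. Direct calculations with the posterior density are familiar from Bernstein--von Mises theorems in growing dimension \cite{Bon,YK}. Those give a much finer approximation, under flatness conditions on the prior that we do not need. Bounding the radius from below through the volume of small balls is the idea used in \cite{RS,FS}, and we treat the random design as is done for least squares in \cite{CDL}. Our network uses Yarotsky's sawtooth construction \cite{Yar} with many teeth as in \cite{LSYZ}, the shared monomials and $L_2$ cut-offs of \cite{PV}, and the exchange of large weights for depth from \cite{EPGB}. The risk bound is the classical exponential moment argument \cite{BC,Zha} combined with the parameter count of \cite{SH}. We prove each of these steps in the form needed.

Section \ref{sec:main} recalls the procedure and its assumptions, one of which is misprinted in \cite{FS}, and states the theorems. Section \ref{sec:disc} has some closing comments. In Appendix \ref{sec:proofs} the theorems are deduced from three lemmas, which are proved in Appendices \ref{sec:approx}--\ref{sec:post}. Appendix \ref{sec:tol} is not part of the proof; it shows that the misprint has to be corrected.

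\section{Main results}\label{sec:main}

The observations are independent pairs $(X_i,Y_i)$ with
\[
Y_i=f_0(X_i)+Z_i,\qquad X_i\sim U([0,1]^d),\quad Z_i\sim N(0,\sigma^2),\qquad i=1,\dots,n,
\]
where $Z_i$ is independent of $X_i$ and $\sigma^2$ is known. Given $\beta,M>0$, the function $f_0$ lies in $\cS=S_d^\beta(M)\cap L_\infty(M)$. That is, its norm in the Sobolev space $W^{\beta,2}([0,1]^d)$ and its supremum norm are at most $M$. We put
\[
\eps_n=n^{-\beta/(2\beta+d)},\qquad k=\lceil n^{d/(2\beta+d)}\rceil,\qquad\text{so that}\quad k/n\asymp\eps_n^2 .
\]
We write $\|\cdot\|_2$ for the norm of $L_2([0,1]^d)$, $\|\cdot\|$ for the Euclidean norm, and $t_+=\max(t,0)$. Implied constants do not depend on $n$. They are uniform in $f_0\in\cS$, and so is the phrase ``for large $n$''.

\subsection{The EBDNN procedure}

A ReLU network of depth $L$ computes $f=W^LH^{L-1}$, where $H^0(x)=x$ and $H^i=(W^iH^{i-1}+b^i)_+$ for $1\le i<L$. Its parameters are the entries of the matrices $W^i$ and vectors $b^i$. Its \emph{basis} is the last hidden layer $\phi=(\phi_1,\dots,\phi_k)^T=H^{L-1}$.

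The sample is divided into parts $\DD_{n,1}$ and $\DD_{n,2}$ of sizes $n_1,n_2\asymp n$, for instance halves. A network $\hat f_n$ with basis $\hat\phi$ is trained on $\DD_{n,1}$. The prior $\hat\Pi_k$ is the law of $\theta^T\hat\phi$ when $\theta_1,\dots,\theta_k$ are independent with density $g$, and inference is based on the posterior $\hat\Pi_k(\cdot\mid\DD_{n,2})$. We denote by $f^*$ the $L_2$-projection of $f_0$ on the span of $\hat\phi_1,\dots,\hat\phi_k$.

\subsection{Assumptions on the network and the prior}

\begin{assumption}\label{ass:net}
The trained network belongs to the class $\cF$ of networks $f$ such that
\begin{itemize}
\item the depth is $L=\lceil\log n\rceil\lceil\log_2\max(4\beta,4d)\rceil$ and the widths are $(d,6k,\dots,6k,k,1)$;
\item all parameters lie in $[-1,1]$, and at most $s=k\log n$ of them are nonzero;
\item $\|f\|_\infty\le F$;
\item the basis and its Gram matrix $\Sigma=\int\phi\phi^T\,dx$ satisfy
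\begin{equation}\label{eq:basis}
\sup_x\sum_{j=1}^k|\phi_j(x)|\le C\sqrt k,\qquad c_1I_k\le\Sigma\le c_2I_k .
\end{equation}
\end{itemize}
\end{assumption}

The first condition in \eqref{eq:basis} is the same as $\|\theta^T\phi\|_\infty\le C\sqrt k\|\theta\|_\infty$ for all $\theta$. The constants $F,C,c_1,c_2$ are left unspecified in \cite{FS}. They cannot be arbitrary: $\cF$ is empty if $C^2<c_1$, and it cannot approximate the constant function $M$ if $F<M$. We fix any values with $\min(F,C,c_2,1/c_1)\ge K_0$, where $K_0=K_0(\beta,d,M)$ comes from Lemma \ref{lem:approx}. This choice is used only to show that $\cF$ approximates $\cS$ at rate $\eps_n$. Our proofs therefore apply equally to any other constants with that property, on which the argument of \cite{FS} also relies.

\begin{assumption}\label{ass:min}
For some sequence $\lambda_n\ge\log^{3/2}n$ and all $f_0\in\cS$,
\[
\Delta_n:=\EE_{f_0}\Big[\frac1{n_1}\sum_{i=1}^{n_1}\big(Y_i-\hat f_n(X_i)\big)^2-\inf_{f\in\cF}\frac1{n_1}\sum_{i=1}^{n_1}\big(Y_i-f(X_i)\big)^2\Big]\le(\lambda_n\eps_n)^2 .
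\]
\end{assumption}

\begin{remark}\label{rem:tol}
The theorems of \cite{FS} are the case $\lambda_n=\log^3n$ of those below. In \cite{FS} the bound on $\Delta_n$ is printed as $\eps_n\log^3n$, without the square. Read literally, this makes the coverage statement false. Appendix \ref{sec:tol} shows that $(\eps_n\log^3n)^2$ is the largest order of tolerance under which that statement holds. The unsquared tolerance is also covered by our theorems, with a larger $\lambda_n$.
\end{remark}

\begin{assumption}\label{ass:prior}
The density $g$ is positive and continuous on $\RR$.
\end{assumption}

\subsection{Contraction and coverage}

We first state the contraction rate of the posterior.

\begin{thm}\label{thm:contr}
Let $\beta,M>0$. Under Assumptions \ref{ass:net}, \ref{ass:min} and \ref{ass:prior}, for every $M_n\to\infty$,
\[
\sup_{f_0\in\cS}\EE_{f_0}\hat\Pi_k\big(f:\|f-f_0\|_2\ge M_n\lambda_n\eps_n\mid\DD_{n,2}\big)\to0 .
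\]
\end{thm}

Next let $\hat f$ be an estimator in the span of the basis $\hat\phi$. For $\alpha\in(0,1)$ let $r_\alpha$ be the smallest radius for which the $L_2$-ball around $\hat f$ has posterior mass at least $1-\alpha$. The credible ball inflated by a factor $t$ is
\[
C_\alpha(t)=\{f:\|f-\hat f\|_2\le t\,r_\alpha\}.
\]
We state the condition on the centre in the form in which the proof in \cite{FS} uses it, namely in the $L_2$-norm and uniformly in $f_0$.

\begin{assumption}\label{ass:centre}
For every $\delta>0$ there is an $M_\delta$ such that, for large $n$,
\[
\inf_{f_0\in\cS}\PP_{f_0}\big(\|\hat f-f^*\|_2\le M_\delta\eps_n\big)\ge1-\delta .
\]
\end{assumption}

\begin{thm}\label{thm:cov}
Let $\beta,M>0$. Under Assumptions \ref{ass:net}, \ref{ass:min}, \ref{ass:prior} and \ref{ass:centre}, for all $\alpha,\delta\in(0,1)$ there are constants $K_1,K_2$ such that
\begin{align*}
&\liminf_{n\to\infty}\inf_{f_0\in\cS}\PP_{f_0}\big(f_0\in C_\alpha(K_1\lambda_n)\big)\ge1-\delta,\\
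&\liminf_{n\to\infty}\inf_{f_0\in\cS}\PP_{f_0}\big(r_\alpha\le K_2\eps_n\big)\ge1-\delta .
\end{align*}
\end{thm}

Both theorems are proved in Appendix \ref{sec:proofs}.

\section{Discussion}\label{sec:disc}

The proof separates the two stages of the procedure. For any basis satisfying \eqref{eq:basis}, well trained or not, the posterior has spread of exact order $\eps_n$ around $f^*$. Training matters only through the bias $\|f^*-f_0\|_2$, and the inflation factor is a bound on the ratio of this bias to $\eps_n$.

Two small additions to \cite{FS} come at no cost. For an exact least squares network we may take $\lambda_n=\log^{3/2}n$, so an inflation of this order is enough. Also, the posterior mean satisfies Assumption \ref{ass:centre} for every positive continuous $g$, without any tail condition. This follows from \eqref{eq:upper} below and Jensen's inequality.

\appendix

\section{Proof of the main results}\label{sec:proofs}

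Since $\hat f_n$ lies in the span of its own basis, $\|f^*-f_0\|_2\le\|\hat f_n-f_0\|_2$. Lemmas \ref{lem:approx} and \ref{lem:risk} and Assumption \ref{ass:min} therefore give $\EE_{f_0}\|f^*-f_0\|_2^2\lesssim\lambda_n^2\eps_n^2$. Fix $\delta>0$. We apply Markov's inequality to this bound, and Lemma \ref{lem:post} conditionally on $\DD_{n,1}$. This gives $R,\rho>0$ such that for large $n$, on an event $E_n$ of probability at least $1-\delta/2$,
\begin{gather}
\|f^*-f_0\|_2\le R\lambda_n\eps_n,\qquad
\int\|f-f^*\|_2^2\,d\hat\Pi_k(f\mid\DD_{n,2})\le R^2\eps_n^2,\label{eq:E1}\\
\hat\Pi_k\big(f:\|f-\bar f\|_2\le\rho\eps_n\mid\DD_{n,2}\big)\le2e^{-k}\quad\text{for all $\bar f$ in the span of $\hat\phi$}.\label{eq:E2}
\end{gather}

\subsection{Proof of Theorem \ref{thm:contr}}

On $E_n$ the posterior mean of $\|f-f_0\|_2^2$ is at most $4R^2\lambda_n^2\eps_n^2$, by \eqref{eq:E1}. By Markov's inequality the expectation in the theorem is at most $4R^2/M_n^2+\delta/2$, and $\delta$ is arbitrary.\qed

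\subsection{Proof of Theorem \ref{thm:cov}}

By Assumption \ref{ass:centre} we may enlarge $R$ so that, with probability at least $1-\delta$, both $E_n$ and $\|\hat f-f^*\|_2\le R\eps_n$ hold. On this event, as soon as $2e^{-k}<1-\alpha$,
\[
\rho\eps_n\le r_\alpha\le R(1+\alpha^{-1/2})\eps_n .
\]
The lower bound is \eqref{eq:E2} with $\bar f=\hat f$, and the upper bound follows from \eqref{eq:E1} by Markov's inequality and the triangle inequality. Finally,
\[
\|f_0-\hat f\|_2\le2R\lambda_n\eps_n\le(2R/\rho)\lambda_nr_\alpha .
\]
So we can take $K_1=2R/\rho$ and $K_2=R(1+\alpha^{-1/2})$.\qed

\section{Approximation using a block diagonal basis}\label{sec:approx}

We use the Bramble--Hilbert lemma, proved for integer and fractional $\beta$ in \cite{DS}. It states that for a cube $Q$ of side $h$ and $f\in W^{\beta,2}(Q)$ there is a polynomial $p$ of degree less than $\beta$ with
\begin{equation}\label{eq:BH}
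\|f-p\|_{L_2(Q)}\le c(\beta,d)\,h^\beta|f|_{\beta,Q}.
\end{equation}
Here $|f|_{\beta,Q}$ is the Sobolev(--Slobodeckij) seminorm of order $\beta$. Its square is the integral of a nonnegative function over $Q$ or over $Q\times Q$. Hence the squares of the seminorms over cubes partitioning $[0,1]^d$ sum to at most $|f|^2_{\beta,[0,1]^d}$.

\begin{lem}\label{lem:approx}
There is a constant $K_0=K_0(\beta,d,M)$ such that, if $\min(F,C,c_2,1/c_1)\ge K_0$, then $\inf_{f\in\cF}\|f-f_0\|_2\lesssim\eps_n$ for large $n$ and all $f_0\in\cS$.
\end{lem}

\begin{proof}
\textbf{Step 1: monomials.}
Call a network \emph{small} if it has $O(1)$ layers, $O(\sqrt k)$ nodes and parameters of size $n^{O(1)}$. A small network has $O(k)$ parameters. Compositions and bounded linear combinations of $O(1)$ small networks are small, since depths can be matched using $t=t_+-(-t)_+$. We claim that on $[0,1]^d$ any fixed monomial is approximated uniformly, to within any fixed power of $1/n$, by a small network with values in $[0,1]$.

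Let $b=\lceil\sqrt k\rceil$ and $\omega(t)=t(1-t)$ for $t\in[0,1]$. Let $\Lambda$ be the piecewise linear interpolant of $\omega$ at the points $j/b$, and let $T(t)=\operatorname{dist}(bt,2\mathbb Z)\in[0,1]$. Both are continuous with $b$ linear pieces and slopes bounded by $b$, so they are small networks. On $[j/b,(j+1)/b]$ we have, by the symmetry of $\omega$,
\[
\omega(t)-\Lambda(t)=b^{-2}\omega(bt-j)=b^{-2}\omega(T(t)).
\]
Iterating this identity a fixed number $r$ of times shows that the small network $\sum_{i=0}^{r-1}b^{-2i}\Lambda\circ T^{\circ i}$ is within $k^{-r}$ of $\omega$. For $y,z\in[0,1]$,
\[
yz=\tfrac12\big(y+z+\omega(y)+\omega(z)\big)-2\omega\big(\tfrac{y+z}2\big).
\]
So a small network multiplies with error at most $3k^{-r}$, and we may clip its output to $[0,1]$ by $t\mapsto t_+-(t-1)_+$. Under repeated multiplication these errors at most add up. As $k$ is at least a positive power of $n$, the claim follows.

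\medskip\noindent\textbf{Step 2: the basis.}
Let $P$ be the number of multi-indices $a\in\mathbb N_0^d$ of degree $|a|<\beta$, and let $J=\lfloor(k/P)^{1/d}\rfloor$. For large $n$ we have $PJ^d\le k\le(P+1)J^d$. Partition $[0,1]^d$ into the cubes $Q_v=(v+[0,1]^d)/J$, $v\in\{0,\dots,J-1\}^d$, and write $u=Jx-v$ for the local coordinate of $Q_v$. Assign these $P$ multi-indices to every cube, and assign one further multi-index, of degree $\lceil\beta\rceil$, to $k-PJ^d$ of the cubes. This gives exactly $k$ pairs $(v,a)$.

As a polynomial in $x$, $u^a$ has coefficients whose absolute values sum to at most $K=(2J)^{\lceil\beta\rceil}$. Replace each monomial in $x$ by its network from Step 1, with accuracy $1/(nK)$. The resulting function $p_{v,a}$ satisfies $|p_{v,a}|\le K$ and $|p_{v,a}-u^a|\le1/n$ on $[0,1]^d$. Define
\[
\psi_{v,a}=\Big(p_{v,a}-K\sum_{i=1}^d\big[(1-nu_i)_++(1-n(1-u_i))_+\big]\Big)_+,\qquad
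\phi_{v,a}=J^{d/2}\psi_{v,a}.
\]
Outside the interior of $Q_v$ the sum is at least $1$, so $\psi_{v,a}=0$ there. On $Q_v$ we have $0\le\psi_{v,a}\le2$. For $u\in[1/n,1-1/n]^d$ the sum vanishes and $|\psi_{v,a}-u^a|\le1/n$. Hence
\begin{equation}\label{eq:psi}
\int_{[0,1]^d}(\psi_{v,a}-u^a)^2\,du\lesssim1/n .
\end{equation}

At most $P+1$ of the $\phi_{v,a}$ are nonzero at any point, so $\sum|\phi_{v,a}|\le2(P+1)\sqrt k$. Their Gram matrix is block diagonal, with one block $(\int\psi_{v,a}\psi_{v,a'}\,du)_{a,a'}$ for each cube. By \eqref{eq:psi} each block differs by $O(n^{-1/2})$ from the Gram matrix on $[0,1]^d$ of a fixed set of $P$ or $P+1$ distinct monomials, which is positive definite. So \eqref{eq:basis} holds for large $n$ if $K_0$ is large enough.

\medskip\noindent\textbf{Step 3: the architecture.}
All the $\phi_{v,a}$ are built from the same $O(1)$ approximate monomials and the same $2dJ\le2k$ functions $(1-nu_i)_+$ and $(1-n(1-u_i))_+$. These are nonnegative, so we can make them the nodes of one layer, carrying $x=x_+$ along up to that layer. Each $\phi_{v,a}$ is then a single node in the next layer, with $O(1)$ inputs. Thus $\phi$ is the last of $D=O(1)$ hidden layers of width at most $3k$, with $O(k)$ nonzero parameters bounded by some $B=n^{O(1)}$, $B\ge1$.

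It remains to bring the parameters into $[-1,1]$ and the depth to $L$. Turn the biases into weights by adding a node with value $1$ to the input and passing it through the first $D-1$ layers. The map $(x,1)\mapsto\phi(x)$ is now computed by a positively homogeneous network. So $\phi$ is unchanged if we divide all weights by $B$ and use the input $B^D(x,1)$.

We produce this input with $L-D-1$ preliminary layers. The number $t=B^{D/(L-D-2)}$ is bounded, because $L\ge\log n$. Fix an integer $w\ge t$ independent of $n$. The first layer makes $w$ copies of each coordinate of $(x,1)$. Each of the next $L-D-2$ layers replaces every copy by $t/w$ times the sum of the $w$ copies, which multiplies it by $t$. This costs $O(\log n)$ parameters, all in $[0,1]$. We now have $L-1$ hidden layers and $O(k)\le k\log n$ nonzero parameters for large $n$. Adding idle nodes gives the prescribed widths.

\medskip\noindent\textbf{Step 4: the output layer.}
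Let $\sum_{|a|<\beta}\gamma_{v,a}u^a$ be the $L_2(Q_v)$-projection of $f_0$ on the polynomials of degree less than $\beta$. Its $L_2(du)$-norm is at most $\|f_0\|_\infty\le M$. Since all norms on this space of polynomials are equivalent, $|\gamma_{v,a}|\le\Gamma$ for some $\Gamma=\Gamma(\beta,d,M)$. Put
\[
f=\sum_v\sum_{|a|<\beta}\gamma_{v,a}\psi_{v,a}=\sum_v\sum_{|a|<\beta}J^{-d/2}\gamma_{v,a}\phi_{v,a}.
\]
The output weights lie in $[-1,1]$ for large $n$, and $\|f\|_\infty\le2P\Gamma$. So $f\in\cF$ if also $K_0\ge2P\Gamma$. Summing the square of \eqref{eq:BH} over the cubes and using \eqref{eq:psi} gives $\|f-f_0\|_2\lesssim J^{-\beta}+n^{-1/2}\lesssim\eps_n$.
\end{proof}

\section{Risk of the trained network}\label{sec:risk}

The next lemma is a standard oracle inequality, of the kind that \cite{FS} quotes from \cite{Suz}. We include a proof for completeness.

\begin{lem}\label{lem:risk}
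Under Assumption \ref{ass:net}, for large $n$ and all $f_0\in\cS$,
\[
\EE_{f_0}\|\hat f_n-f_0\|_2^2\lesssim\inf_{f\in\cF}\|f-f_0\|_2^2+\Delta_n+\eps_n^2\log^3n .
\]
\end{lem}

\begin{proof}
By induction on $i$, the nodes in layer $i$ of a network in $\cF$ are bounded by $(6k+1)^i$. By the same induction they differ by at most $i\eta(6k+1)^i$ between two such networks whose parameters differ by at most $\eta$. Take $1/\eta=nL(6k+1)^L$. Group the networks in $\cF$ by the positions of their nonzero parameters, out of at most $L(6k+1)^2$, and by the cells of an $\eta$-grid containing their values. One member from each group gives a $1/n$-net of $\cF$ in the supremum norm. Its size $N$ satisfies $\log N\lesssim s\log(1/\eta)\lesssim k\log^3n$.

For $f\in\cF$ write $\xi=f-f_0$ and
\[
\mathcal L(f)=\frac1{n_1}\sum_{i=1}^{n_1}\big[(Y_i-f(X_i))^2-Z_i^2\big]=\frac1{n_1}\sum_{i=1}^{n_1}\big[\xi(X_i)^2-2Z_i\xi(X_i)\big].
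\]
Then $\EE_{f_0}\mathcal L(f)=\|\xi\|_2^2$. Integrating out the Gaussian noise gives
\[
\EE_{f_0}e^{-n_1\mathcal L(f)/(4\sigma^2)}=\Big(\int e^{-\xi^2/(8\sigma^2)}dx\Big)^{n_1}\le e^{-cn_1\|\xi\|_2^2/(4\sigma^2)},
\]
where $c>0$ is such that $e^{-y^2/(8\sigma^2)}\le1-cy^2/(4\sigma^2)$ for $|y|\le F+M$. Thus $V(f)=c\|f-f_0\|_2^2-\mathcal L(f)$ satisfies $\EE_{f_0}e^{n_1V(f)/(4\sigma^2)}\le1$. By Jensen's inequality the maximum of $V$ over the net has expectation at most $4\sigma^2\log N/n_1$. Moving from $f\in\cF$ to the nearest point of the net changes $V$ by at most a multiple of $n^{-1}(1+n_1^{-1}\sum_i|Z_i|)$. Therefore
\begin{equation}\label{eq:max}
\EE_{f_0}\sup_{f\in\cF}\big[c\|f-f_0\|_2^2-\mathcal L(f)\big]\lesssim\eps_n^2\log^3n .
\end{equation}
To conclude, take $f=\hat f_n$ in the supremum and note that
\[
\EE_{f_0}\mathcal L(\hat f_n)=\Delta_n+\EE_{f_0}\inf_{f\in\cF}\mathcal L(f)\le\Delta_n+\inf_{f\in\cF}\|f-f_0\|_2^2 .\qedhere
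\]
\end{proof}

\section{Upper and lower bounds on the spread of the posterior}\label{sec:post}

We use the matrix Chernoff inequality \cite[Theorem 1.1]{Tro} in the following form. Consider a sum of independent positive semidefinite $k\times k$ matrices, each of norm at most $b$, and let $\mu_{\min}$ and $\mu_{\max}$ be the extreme eigenvalues of its mean. Then all eigenvalues of the sum lie in $[\mu_{\min}/2,2\mu_{\max}]$ with probability at least $1-2ke^{-\mu_{\min}/(8b)}$.

\begin{lem}\label{lem:post}
Let Assumption \ref{ass:prior} hold and let $\delta>0$. There are $R,\rho>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $\phi$ be any nonrandom basis satisfying \eqref{eq:basis}, and let $\|f_0\|_2\le M$. Denote by $f^*$ the projection of $f_0$ on the span of $\phi$, and by $\Pi(\cdot\mid\DD_{n,2})$ the posterior for this basis. Then with probability at least $1-\delta$,
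\begin{gather}
\int\|f-f^*\|_2^2\,d\Pi(f\mid\DD_{n,2})\le R^2\eps_n^2,\label{eq:upper}\\
\Pi\big(f:\|f-\bar f\|_2\le\rho\eps_n\mid\DD_{n,2}\big)\le2e^{-k}\quad\text{for all $\bar f$ in the span of $\phi$}.\label{eq:lower}
\end{gather}
\end{lem}

\begin{proof}
Write $m=n_2$ and $f^*=\phi^T\theta^*$, and note that $c_1\|\theta^*\|^2\le\|f^*\|_2^2\le M^2$. We use the coordinate $h=\sqrt m(\theta-\theta^*)$. Its posterior density $q$ is proportional to $e^{\ell(h)}G(h)$, where
\[
\ell(h)=\frac1{\sigma^2}\Big(h^TS-\frac12h^T\hat\Sigma h\Big),\qquad G(h)=\prod_{j=1}^kg\Big(\theta^*_j+\frac{h_j}{\sqrt m}\Big),
\]
and, with sums running over $\DD_{n,2}$,
\[
S=\frac1{\sqrt m}\sum_i\big(Y_i-f^*(X_i)\big)\phi(X_i),\qquad\hat\Sigma=\frac1m\sum_i\phi(X_i)\phi(X_i)^T .
\]

\noindent\textbf{The good event.}
The summands of $S$ are centred, because $f_0-f^*$ is orthogonal to every $\phi_j$. Since $\|\phi(x)\|^2\le C^2k$ and $\|f_0-f^*\|_2\le M$, we get $\EE_{f_0}\|S\|^2\le C^2(\sigma^2+M^2)k$. Apply Markov's inequality to $\|S\|^2$, and the matrix Chernoff inequality with $b=C^2k/m$ to $\hat\Sigma$. As $m/k$ grows like a power of $n$, for large $n$ we have, with probability at least $1-\delta$,
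\[
\|S\|^2\le2C^2(\sigma^2+M^2)k/\delta,\qquad(c_1/2)I_k\le\hat\Sigma\le2c_2I_k .
\]
We work on this event from now on.

\medskip\noindent\textbf{The density bound.}
Let $\kappa=c_1/(16\sigma^2)$. There is a constant $A$, not depending on $n$, $\phi$ or $f_0$, such that
\begin{align*}
\ell(h)&\le Ak-2\kappa\|h\|^2&&\text{for all }h,\\
\ell(h)&\ge-Ak&&\text{for }h\in[0,1]^k,\\
|\log G(h)|&\le Ak&&\text{for }\|h\|\le\sqrt m .
\end{align*}
The first bound follows from $h^TS\le c_1\|h\|^2/8+2\|S\|^2/c_1$, and the second from $\|h\|^2\le k$. The third holds because $\log g$ is bounded on the interval $|t|\le1+M/\sqrt{c_1}$. Since $k\le m$, integrating over the unit cube alone gives $\int e^\ell G\,dh\ge e^{-2Ak}$. Hence $q(h)\le e^{3Ak-2\kappa\|h\|^2}G(h)$ for all $h$. Using $\int G\,dh=m^{k/2}$ and $k\log m=o(m)$, we obtain for large $n$
\begin{gather}
q(h)\le e^{4Ak-2\kappa\|h\|^2}\quad\text{for }\|h\|\le\sqrt m,\label{eq:dens}\\
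\int_{\|h\|>\sqrt m}e^{\kappa\|h\|^2}q(h)\,dh\le e^{3Ak-\kappa m}m^{k/2}\le e^{-k}.\label{eq:tail}
\end{gather}

\noindent\textbf{Proof of \eqref{eq:upper}.}
By Jensen's inequality, \eqref{eq:dens} and \eqref{eq:tail},
\[
\kappa\int\|h\|^2q\,dh\le\log\int e^{\kappa\|h\|^2}q\,dh\le\log\big(e^{4Ak}(\pi/\kappa)^{k/2}+1\big)\lesssim k .
\]
Now use $\|\theta^T\phi-f^*\|_2^2\le c_2\|h\|^2/m$ and $k/m\asymp\eps_n^2$.

\medskip\noindent\textbf{Proof of \eqref{eq:lower}.}
Let $\bar h$ be the coordinate of $\bar f$, and let $t>0$. If $\|\theta^T\phi-\bar f\|_2\le t\sqrt{c_1k/m}$, then $h$ lies in the ball $\|h-\bar h\|\le t\sqrt k$. The volume of this ball is at most
\[
\int e^{k/2-\|h-\bar h\|^2/(2t^2)}\,dh=(t\sqrt{2\pi e})^k .
\]
By \eqref{eq:dens} and \eqref{eq:tail} its posterior mass is at most $(e^{4A}t\sqrt{2\pi e})^k+e^{-k}$. This equals $2e^{-k}$ for $t=e^{-4A-1}/\sqrt{2\pi e}$. It remains to choose $\rho$ with $\rho\eps_n\le t\sqrt{c_1k/m}$.
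\end{proof}

\section{The training tolerance cannot be enlarged}\label{sec:tol}

Here we justify Remark \ref{rem:tol}. Suppose we only require $\Delta_n\le\tau_n$, where $\tau_n\to0$ and $\tau_n/(\eps_n\log^3n)^2\to\infty$. An example is $\tau_n=\eps_n\log^3n$. Let $\min(F,C,c_2,1/c_1)\ge2K_0$, and centre the credible ball at the posterior mean, which satisfies Assumption \ref{ass:centre} by \eqref{eq:upper}.

Carry out Steps 1--3 of Lemma \ref{lem:approx} with the input $x_1$ replaced by $\min(2x_1,1)$, which takes one more layer. The new basis vanishes for $x_1\ge1/2$, and its Gram matrix is half the old one. With zero output weights it gives a network $f^\circ\in\cF$. Consider the training rule that returns $f^\circ$ if its empirical loss is within $\tau_n$ of the infimum over $\cF$, and otherwise returns some network whose loss is. Then $\Delta_n\le\tau_n$ for every $f_0$.

Let $f_0$ be the constant $t_n$, where $\eps_n\log^3n\ll t_n\ll\sqrt{\tau_n}$. It lies in $\cS$ for large $n$. By \eqref{eq:max},
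\[
\EE_{f_0}\big[\mathcal L(f^\circ)-\inf_{f\in\cF}\mathcal L(f)\big]\le t_n^2+O(\eps_n^2\log^3n)=o(\tau_n),
\]
so the rule returns $f^\circ$ with probability tending to one. In that case $\hat f$ vanishes on half of the cube, and $\|\hat f-f_0\|_2\ge t_n/\sqrt2$. On the other hand $r_\alpha=O_{\PP}(\eps_n)$ by \eqref{eq:upper}. Hence $\PP_{f_0}\big(f_0\in C_\alpha(K_1\log^3n)\big)\to0$ for every constant $K_1$.

\end{document}
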